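\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Lcd{\Lambda_{\mathsf{cd}}}
\newcommand\Nat{\mathbb N}
\newcommand\D{\widetilde{\mathsf D}}
\newcommand\Y{\mathsf Y}
\newcommand\flip{\mathsf c}
\newcommand\Suc{\mathsf{succ}}
\newcommand\Prd{\mathsf{pred}}
\newcommand\If{\mathsf{if}}
\newcommand\Let{\mathsf{let}}
\newcommand\Arg{\mathsf{arg}}
\newcommand\Df{\mathsf D}
\newcommand\num[1]{\underline{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\Mf[1]{\mathcal M_{\mathrm{fin}}(#1)}
\newcommand\len[1]{\mathsf{len}(#1)}
\newcommand\sz[1]{\mathsf{sz}(#1)}
\newcommand\emp{\langle\rangle}
\newcommand\inst[1]{\mathsf w(#1)}
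\newcommand\tow{\to_{\mathsf w}}
\newcommand\toms{\to_{\mathsf{ms}}}
\newcommand\rl[1]{(\textbf{#1})}
\newcommand\Case{\smallbreak\noindent$\blacktriangleright$\ }

\title{An elementary proof of completeness and determinism\\
for coherent differential PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Coherent differential PCF combines general recursion with differentiation at
all types. Ehrhard proved that a program of this language has an integer as
intersection type exactly when a deterministic Krivine machine computes that
integer. His proof uses a categorical soundness theorem, a reducibility argument
indexed by orders of differentiation, and probabilistic coherence spaces. We give
a short proof which needs none of them. Completeness holds because
differentiation does not change the number of abstraction and fixpoint rules in a
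typing derivation. Determinism holds because the transitions which create sums
are deterministic when read backwards. The proof also shows that, for a
convergent program, all the unsuccessful summands vanish in finitely many steps.
\end{abstract}

\section{Introduction}

In the differential $\lambda$-calculus~\cite{ER03} a program can be
differentiated with respect to an argument of any type. When this argument is
used several times, the Leibniz rule makes the derivative a sum, and a calculus
in which arbitrary terms can be added is nondeterministic. Coherent
differentiation~\cite{Ehr23a} avoids this by recording in the types which sums
make sense. Its syntactic counterpart is Ehrhard's calculus
$\Lcd$~\cite{Ehr23b}. It extends PCF~\cite{Plo77} with a type constructor $\D$ of
summable pairs, a differentiation operator and a few combinators acting on pairs.

Programs of $\Lcd$ are executed by a Krivine machine whose states carry an
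\emph{access word}, a sequence of bits which selects a component of an iterated
pair. One transition of this machine produces a sum of two states. The relational
semantics of the language is presented as a non-idempotent intersection typing
system. The main result of~\cite{Ehr23b}, established in Sections~6 and~7 of that
paper, says that if a program $M$ has an integer $\nu$ as intersection type, then
the machine produces a sum containing the value $\nu$, and no other summand
contributes anything. It says moreover that a deterministic variant of the
machine returns $\nu$ if and only if $M$ has type $\nu$, and that the two machines
take the same number of steps to reach this value.

The proof given there has three large ingredients. The invariance of types under
reduction is deduced from a soundness theorem for general categorical models.
Termination is obtained by reducibility, with predicates which express that an
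open term can be differentiated $n$ times, and seventeen lemmas on their closure
properties. The uniqueness of the successful summand is read off an
interpretation in probabilistic coherence spaces~\cite{DE11}. The
survey~\cite{Ehr24} reports the same route, and we know of no other proof.

Non-idempotent types usually allow reducibility to be replaced by counting. This
method is not ours. De~Carvalho~\cite{dC18} related the size of typing derivations
to the running time of the Krivine machine; see also~\cite{BKV17}, and~\cite{AGK20}
for judgments which count only selected rules. Barenbaum, Kesner and
Milicich~\cite{BKM24} applied it to a version of PCF without differentiation, and
pointed out that~\cite{Ehr23b} leaves the quantitative side of its typing system
aside. The obstacle in $\Lcd$ is that differentiation makes derivations
\emph{larger}. Worse, it inserts a new differentiation operator at each
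application, and these operators trigger further differentiations.

Our observation is that this growth does not matter. Differentiation wraps new
constructs around those of PCF, but it neither copies nor erases the latter, and
the new constructs only rearrange bits. So the number of abstraction and fixpoint
rules in a derivation is an invariant of differentiation. The bits, in turn, can
stop the machine but have no other influence on its control.

\subsection{Contents}

The language, the typing system and the two machines are those of~\cite{Ehr23b}.
We define them all, grouping the constructs which behave alike, and no result of
that paper or of any other is used in our proofs.

\subsubsection{Weights and completeness}
After recalling the syntax in Section~\ref{sec:syntax}, we attach a weight to
typing derivations in Section~\ref{sec:types}. The key step is
Lemma~\ref{lem:diff}, which describes the typings of a differential, weight
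included. Without weights, this is the relational instance of the lemma on the
semantics of the differential in~\cite[\S5.5]{Ehr23b}. In
Section~\ref{sec:completeness} we deduce that a typed state has a typed successor
of smaller weight, or of the same weight and smaller size. This gives
completeness.

\subsubsection{Determinism}
The deterministic machine of Section~\ref{sec:determinism} rests on the idea, due
to Geoffroy, of making access words writable. Each of its states stands for a set
of ordinary states; this correspondence, and the fact that it is a simulation in
both directions, come from~\cite[\S7.3]{Ehr23b}. What we add is that two distinct
states of such a set never have a common successor. This one fact replaces
probabilistic coherence spaces. The main result, Theorem~\ref{th:main}, is stated
at the end of that section.

\section{Preliminaries}

Unless otherwise stated, a \emph{word} is a finite sequence of bits $0,1$. The
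empty word is $\emp$, concatenation is juxtaposition and $\len\delta$ is the length
of $\delta$. The letters $i,j,r,t$ denote bits when they occur in words, and
$\kappa,\nu$ denote the integers manipulated by programs. The set of finite
multisets on $X$ is $\Mf X$. We write $[a_1,\dots,a_k]$ for a multiset, $+$ for the
sum of multisets and $k[a]$ for $k$ copies of $a$.

\section{Syntax of \texorpdfstring{$\Lcd$}{the calculus}}\label{sec:syntax}

\subsection{Types and terms}

Types are given by $A,B::=\D^d\iota\mid A\Rightarrow B$ with $d\in\Nat$, where
$\iota=\D^0\iota$ is the type of integers. One extends $\D$ to all types by
$\D(\D^d\iota)=\D^{d+1}\iota$ and $\D(A\Rightarrow B)=(A\Rightarrow\D B)$. Each type
is $\D^dF$ for a unique $d$ and a unique \emph{sharp} type $F$, that is, a type of
the form $A_1\Rightarrow\cdots\Rightarrow A_k\Rightarrow\iota$. Terms,
\emph{continuations} and \emph{operators} are given by
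\begin{align*}
M,N,P,Q&::=x\mid\lambda x^A M\mid(M)N\mid\Y M\mid\num\kappa\mid K^d(M)\mid\D M\mid o(M)\\
K&::=\Suc\mid\Prd\mid\If(P_0,P_1)\mid\Let(x,N)\\
o&::=\pi_i^d\mid\iota_i^d\mid\theta^d\mid\flip_l^d
\end{align*}
where $d,l\in\Nat$ and $x$ is bound in $\Let(x,N)$. Thus $K^d(M)$ is a common
notation for the terms $\Suc^d(M)$, $\Prd^d(M)$, $\If^d(M,P_0,P_1)$ and
$\Let^d(x,M,N)$ of~\cite{Ehr23b}. We omit the superscript $d$ of an operator when it
is $0$.

A continuation $K$ says what to do with an integer $\kappa$: proceed with the term
$K_\kappa$, which is $\num{\kappa+1}$, $\num{\max(\kappa-1,0)}$, $P_{\min(\kappa,1)}$
and $N[\num\kappa/x]$ respectively. Its \emph{result type} is $\iota$ in the first
two cases, the common type of $P_0$ and $P_1$ in the third, and the type of $N$
under the assumption $x:\iota$ in the fourth.

We regard each operator as a \emph{partial function}
$o:\{0,1\}^e\rightharpoonup\{0,1\}^{e'}$. With $\len\delta=d$ and $\len\alpha=l+1$,
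these functions are
\[
\pi_i^d:\delta i\mapsto\delta\qquad
\iota_i^d:\delta\mapsto\delta i\qquad
\theta^d:\delta ij\mapsto\delta r\ \text{ if }i+j=r\le1\qquad
\flip_l^d:\delta\alpha i\mapsto\delta i\alpha
\]
and they are undefined elsewhere. Let $o^+$ be $o$ with $d$ replaced by $d+1$. Then
$o^+(r\delta)=r\,o(\delta)$ for every word $\delta$ of length $e$, one side being
defined iff the other is.

Variables, abstractions, applications, numerals and fixpoints are typed as in
PCF. The other rules are the following, where $K$ has result type $B$ in the
context $\Gamma$ and $o:\{0,1\}^e\rightharpoonup\{0,1\}^{e'}$.
\[
\frac{\Gamma\vdash M:\D^d\iota}{\Gamma\vdash K^d(M):\D^dB}\qquad
\frac{\Gamma\vdash M:A\Rightarrow B}{\Gamma\vdash\D M:\D A\Rightarrow\D B}\qquad
\frac{\Gamma\vdash M:\D^eA}{\Gamma\vdash o(M):\D^{e'}A}
\]
As usual, substitution preserves types. All terms below are well typed.

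\begin{remark}
The rewriting system of~\cite{Ehr23b} also uses terms $0$ and $M+N$. They are
excluded from the states of the machine by the definition
in~\cite[\S6.1]{Ehr23b}, and the machine has no transition for them. The theorem
we are proving is therefore about the terms above, which are called
\emph{sum-implicit} there. Each typing rule that we omit has in its conclusion a
term containing $0$ or $+$.
\end{remark}

\subsection{Differential}

The \emph{differential} $\partial(x,M)$ is defined in Figure~\ref{fig:diff}. When $x$
is understood we abbreviate it to $M'$. Bound variables are taken distinct
from~$x$.

\begin{figure}[ht]
\begin{align*}
x'&=x &
y'&=\iota_0(y)\quad(y\ne x) &
\num\kappa'&=\iota_0(\num\kappa)\\
(\lambda y^C P)'&=\lambda y^C P' &
(o(P))'&=o^+(P') &
(\D P)'&=\flip_0(\D P')\\
((P)Q)'&=(\theta(\D P'))Q' &
(\Y P)'&=\Y\,\theta(\D P')
\end{align*}
\[
(K^d(P))'=
\begin{cases}
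K^{d+1}(P')&\text{if $K$ is $\Suc$ or $\Prd$}\\
\theta(\flip_d((K')^{d+1}(P')))&\text{otherwise}
\end{cases}
\]
\[
\text{where}\quad\If(P_0,P_1)'=\If(P_0',P_1')\quad\text{and}\quad
\Let(y,N)'=\Let(y,N')
\]
\caption{The differential $M'=\partial(x,M)$}\label{fig:diff}
\end{figure}

\begin{lemma}\label{lem:difftype}
If $\Gamma,x:A\vdash M:B$ then $\Gamma,x:\D A\vdash\partial(x,M):\D B$.
\end{lemma}
\begin{proof}
By induction on $M$. If $P$ has type $C\Rightarrow E$, then $\D P'$ has type
$\D^2(\D C\Rightarrow E)$. So $\flip_0(\D P')$ has type $\D(\D C\Rightarrow\D E)$ and
$\theta(\D P')$ has type $\D C\Rightarrow\D E$, which settles the cases $\D P$, $(P)Q$
and $\Y P$. If $K$ is an $\If$ or a $\Let$ with result type $E$, then
$(K')^{d+1}(P')$ has type $\D^{d+2}E$, which $\flip_d$ preserves and $\theta$ turns
into $\D^{d+1}E$. Each remaining case is one application of a typing rule.
\end{proof}

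\section{Intersection types}\label{sec:types}

\subsection{The weighted typing system}

The intersection types refining a type $A$, or \emph{points} of $A$, form a set
$\sem A$:
\[
\sem{\D^d\iota}=\{0,1\}^d\times\Nat\qquad
\sem{A\Rightarrow B}=\Mf{\sem A}\times\sem B\,.
\]
We identify $(\emp,\kappa)$ with $\kappa$. Words act on points by
$\delta\cdot(\epsilon,\kappa)=(\delta\epsilon,\kappa)$ and
$\delta\cdot(m,b)=(m,\delta\cdot b)$. Each point of $\D^dA$ is $\delta\cdot a$ for a
unique word $\delta$ of length $d$ and a unique $a\in\sem A$. For
$m=[r_1\cdot a_1,\dots,r_k\cdot a_k]\in\Mf{\sem{\D A}}$ we set
\[
m^-=[a_1,\dots,a_k]\in\Mf{\sem A}\qquad\|m\|=r_1+\cdots+r_k\in\Nat\,.
\]
Both operations are additive, and every decomposition of $m^-$ as a sum is the
image of a decomposition of $m$.

A judgment $\Phi\vdash^nM:a$ presupposes a simple typing $\Gamma\vdash M:A$, which we
leave implicit. Here $a\in\sem A$, the context $\Phi$ gives each variable of $\Gamma$
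a finite multiset of points of its type, and $n\in\Nat$ is the \emph{weight}.
Contexts are added pointwise, and a variable which is not displayed receives the
empty multiset. The rules are in Figure~\ref{fig:types}. They use two
abbreviations.
\begin{itemize}
\item $\Psi\vdash^pN:[a_1,\dots,a_k]$ stands for $k$ judgments
$\Psi_j\vdash^{p_j}N:a_j$ with $\Psi=\sum_j\Psi_j$ and $p=\sum_jp_j$.
\item $\Psi\vdash^pK:\kappa\mapsto b$ stands for
$\Psi\vdash^pP_{\min(\kappa,1)}:b$ if $K=\If(P_0,P_1)$, and for
$\Psi,y:k[\kappa]\vdash^pN:b$, with any $k\in\Nat$, if $K=\Let(y,N)$. If $K$ is $\Suc$ or
$\Prd$, it means that $\Psi$ is empty, $p=0$ and $K_\kappa=\num b$.
\end{itemize}

\begin{figure}[ht]
\begin{gather*}
\frac{}{x:[a]\vdash^0x:a}\ \rl{var}\qquad
\frac{}{\vdash^0\num\kappa:\kappa}\ \rl{num}\qquad
\frac{\Phi,x:m\vdash^nM:b}{\Phi\vdash^{n+1}\lambda x^AM:(m,b)}\ \rl{abs}\\[1ex]
\frac{\Phi\vdash^nM:(m,b)\qquad\Psi\vdash^pN:m}{\Phi+\Psi\vdash^{n+p}(M)N:b}\ \rl{app}\qquad
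\frac{\Phi\vdash^n(M)\Y M:a}{\Phi\vdash^{n+1}\Y M:a}\ \rl{fix}\\[1ex]
\frac{\Phi\vdash^nM:\delta\cdot\kappa\qquad\Psi\vdash^pK:\kappa\mapsto b}
{\Phi+\Psi\vdash^{n+p}K^d(M):\delta\cdot b}\ \rl{cont}\\[1ex]
\frac{\Phi\vdash^nM:(m^-,b)\qquad\|m\|=r\le1}{\Phi\vdash^n\D M:(m,r\cdot b)}\ \rl{diff}\qquad
\frac{\Phi\vdash^nM:\delta\cdot a\qquad o(\delta)\text{ defined}}
{\Phi\vdash^no(M):o(\delta)\cdot a}\ \rl{op}
\end{gather*}
\caption{Weighted intersection typing rules}\label{fig:types}
\end{figure}

If we forget the weights and merge \rl{fix} with the \rl{app} above it, these are
exactly the rules of~\cite[\S6.3]{Ehr23b}. The side condition $(m,(r,m_0))\in\partial$
used there for $\D$ means $m^-=m_0$ and $\|m\|=r$. So the judgment
$\vdash M:\nu:\iota$ of that paper holds iff $\vdash^nM:\nu$ for some $n$.

There is one rule for each construct, so every rule can be inverted. A variable
which is not free in $M$ always receives the empty multiset. Once the
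abbreviations are unfolded, the rule for a term $M$ which is not a variable has
the shape
\begin{equation}\label{eq:shape}
\frac{(\Phi_j\vdash^{n_j}M_j:b_j)_{j\in J}}
{\sum_j\Phi_j\vdash^{\ell+\sum_jn_j}M:b}
\end{equation}
where $J$ is finite, $\ell=1$ for \rl{abs} and \rl{fix}, and $\ell=0$ otherwise. We
leave implicit the multiset which a premise gives to a variable bound by $\lambda$
or $\Let$. The side conditions concern only this multiset and the points. Each
$M_j$ is a proper subterm of $M$, except in \rl{fix}, where the weight of the
premise is smaller. Hence we can reason by lexicographic induction on the weight
and the term.

\subsection{Substitution lemmas}

The first lemma is standard for non-idempotent types.

\begin{lemma}[Ordinary substitution]\label{lem:subst}
Let $N$ be a closed term of the same type as $x$. Then $\Phi\vdash^nM[N/x]:b$ iff there
are $m,p,q$ such that $n=p+q$, $\ \Phi,x:m\vdash^pM:b$ and $\vdash^qN:m$.
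\end{lemma}
\begin{proof}
By induction on $(n,M)$. If $M=x$, the right-hand side forces $m=[b]$ and $p=0$, and
both sides say that $\Phi$ is empty and $\vdash^nN:b$. If $M$ is another variable, it
forces $m=[\,]$ and $q=0$, and both sides say that $\Phi\vdash^nM:b$. Otherwise $M$ and
$M[N/x]$ are typed by the same rule~\eqref{eq:shape}, with the same side conditions,
and with premises about $M_j$ and $M_j[N/x]$ respectively. Apply the inductive
hypothesis to these premises. The result follows because $\vdash^qN:\sum_jm_j$ holds
iff $q=\sum_jq_j$ for some $q_j$ such that $\vdash^{q_j}N:m_j$.
\end{proof}

\begin{lemma}[Differential]\label{lem:diff}
Let $\Gamma,x:A\vdash M:B$. For all $m\in\Mf{\sem{\D A}}$, $r\in\{0,1\}$ and
$b\in\sem B$,
\[
\Phi,x:m\vdash^n\partial(x,M):r\cdot b
\quad\Longleftrightarrow\quad
\Phi,x:m^-\vdash^nM:b\ \text{ and }\ \|m\|=r\,.
\]
\end{lemma}
\begin{proof}
By induction on $(n,M)$. If $M=x$, both sides say that $\Phi$ is empty, $n=0$ and
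$m=[r\cdot b]$. If $M$ is another variable or a numeral, then $M'=\iota_0(M)$ and both
sides say that $m=[\,]$, $r=0$ and $\Phi\vdash^nM:b$.

In the other cases let~\eqref{eq:shape} be the rule for $M$. We claim that the rules
typing $M'$ from the $M_j'$ compose to exactly the following Leibniz rule, with the
same side conditions on the $b_j$ and $b$ as in~\eqref{eq:shape}:
\begin{equation}\label{eq:leibniz}
\frac{(\Psi_j\vdash^{n_j}M'_j:r_j\cdot b_j)_{j\in J}\qquad\sum_jr_j=r}
{\sum_j\Psi_j\vdash^{\ell+\sum_jn_j}M':r\cdot b}\,.
\end{equation}
The constructs added by differentiation are typed by \rl{op} and \rl{diff}, which
change neither the context nor the weight. So only the points have to be checked,
and we write only these.

\Case $M=\lambda y^CP$. Since $r\cdot(u,a)=(u,r\cdot a)$, the term $\lambda y^CP'$ has
this type iff $P'$ has type $r\cdot a$ under the assumption $y:u$.

\Case $M=o(P)$. Use $o^+(r\delta)=r\,o(\delta)$. Similarly, if $M=K^d(P)$ where $K$ is
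$\Suc$ or $\Prd$, the rule for $K^{d+1}$ carries the first letter $r$ along unchanged.

\Case $M=\D P$. We have $\flip_0(\D P'):r\cdot(u,t\cdot a)$ iff
$\D P':(u,tr\cdot a)$, that is, iff $\|u\|=t$ and $P':r\cdot(u^-,a)$.

\Case $M=(P)Q$. We have $(\theta(\D P'))Q':r\cdot b$ iff, for some
$u=[r_1\cdot a_1,\dots,r_k\cdot a_k]$, we have $Q':r_j\cdot a_j$ for $j=1,\dots,k$ and
$\theta(\D P'):(u,r\cdot b)$. The last judgment holds iff $\D P':(u,tr_0\cdot b)$ for
some bits with $t+r_0=r$. By \rl{diff}, this means that
$P':r_0\cdot([a_1,\dots,a_k],b)$ with $r_0+r_1+\cdots+r_k=r$.

\Case $M=\Y P$. Here $M'=\Y Q$ with $Q=\theta(\D P')$. The premise of \rl{fix} is about
$(Q)\Y Q$, which is precisely $((P)\Y P)'$, and it has the same point as the
conclusion.

\Case $M=K^d(P)$ where $K$ is an $\If$ or a $\Let$. We have
$(K')^{d+1}(P'):r_0\delta r_1\cdot a$ iff $P':r_0\delta\cdot\kappa$ and
$K':\kappa\mapsto r_1\cdot a$ for some $\kappa$. The latter says that the differential of
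the selected branch, or of the body of the $\Let$, has type $r_1\cdot a$. Then
$\flip_d$ turns the word $r_0\delta r_1$ into $r_1r_0\delta$, and $\theta$ turns this
into $r\delta$ exactly when $r_0+r_1=r$.

\smallbreak
This proves the claim. Assume now the left-hand side of the lemma and
invert~\eqref{eq:leibniz}, writing $\Psi_j=(\Phi_j,x:m_j)$. By inductive hypothesis
$\|m_j\|=r_j$ and $\Phi_j,x:m_j^-\vdash^{n_j}M_j:b_j$. Summing and
applying~\eqref{eq:shape} gives the right-hand side. Conversely, assume the
right-hand side and invert~\eqref{eq:shape}. The premises decompose $m^-$ as a sum,
which we write $\sum_jm_j^-$ with $m=\sum_jm_j$. The integers $r_j=\|m_j\|$ add up to
$r$, so they are bits. The inductive hypothesis then provides the premises
of~\eqref{eq:leibniz}.
\end{proof}

\section{Completeness of the machine}\label{sec:completeness}

\subsection{States and transitions}

A \emph{stack} is a list of frames, and expects a term of a sharp type. The empty
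stack $()$ expects $\iota$. The other stacks are as follows, where $N$ and $K$ are
closed.
\begin{itemize}
\item $\Arg(N)\cdot s$ expects $A\Rightarrow F$ if $N$ has type $A$ and $s$ expects $F$.
\item $\Df(r)\cdot s$ expects $A\Rightarrow F$ if $s$ expects $\D A\Rightarrow F$.
\item $(\epsilon,K)\cdot s$ expects $\iota$ if $K$ has result type $\D^{\len\epsilon}F$ and
$s$ expects $F$.
\end{itemize}
A \emph{state} is a triple $c=(\delta,M,s)$ where $s$ expects $F$ and $M$ is a closed
term of type $\D^{\len\delta}F$. The \emph{final} states are the
$v_\nu=(\emp,\num\nu,())$. The transitions are those of Figure~\ref{fig:machine}.%
\footnote{In~\cite{Ehr23b} an access word is the mirror image of the word which
occurs in the corresponding point. We write both in the same order, so all the
words in our states are reversed with respect to that paper. We have also
corrected a misprint in its rule for $\Let$, which must push the body of the $\Let$.}
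When $c\to c'$ we call $c'$ a \emph{successor} of $c$, and a \emph{run} is a finite
sequence of consecutive transitions, possibly empty. The transitions ($\beta$) and
($\Y$) are called \emph{principal}.

\begin{figure}[ht]
\begin{align*}
(\delta,(M)N,s)&\to(\delta,M,\Arg(N)\cdot s)&&(\text{app})\\
(\delta,\Y M,s)&\to(\delta,M,\Arg(\Y M)\cdot s)&&(\Y)\\
(\delta,\lambda x^AM,\Arg(N)\cdot s)&\to(\delta,M[N/x],s)&&(\beta)\\
(r\delta,\D M,s)&\to(\delta,M,\Df(r)\cdot s)&&(\text{push-}\Df)\\
(\delta,\lambda x^AM,\Df(r)\cdot s)&\to(r\delta,\lambda x^{\D A}\partial(x,M),s)&&(\text{pop-}\Df)\\
(\delta\epsilon,K^d(M),s)&\to(\delta,M,(\epsilon,K)\cdot s)\quad\text{if }\len\delta=d&&(\text{push-}K)\\
(\emp,\num\kappa,(\epsilon,K)\cdot s)&\to(\epsilon,K_\kappa,s)&&(\text{pop-}K)\\
(o(\delta)\epsilon,o(M),s)&\to(\delta\epsilon,M,s)&&(\text{op})
\end{align*}
\caption{Transitions of the machine}\label{fig:machine}
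\end{figure}

The right-hand sides are again states, by the typing rules and
Lemma~\ref{lem:difftype}. Each non-final state falls under exactly one rule, and
this rule does not depend on the values of its bits. Indeed its term is not a
variable; a numeral faces an empty word and a frame $(\epsilon,K)$; an abstraction
faces a frame $\Arg(N)$ or $\Df(r)$; and for $\D M$, $K^d(M)$ and $o(M)$ the type makes
the word long enough.

Each of the first seven rules yields one successor. The rule (op) yields one for
each preimage under $o$ of the relevant prefix of the word. There is none when
$\iota_i^d$ meets the bit $1-i$, there are two when $\theta^d$ meets the bit $1$, and
there is one in all other cases. In~\cite{Ehr23b} the first two situations are
written $c\to0$ and $c\to c_1+c_2$, and the sums are evaluated as multisets of
states. Accordingly we set
\[
C+[c]\toms C+[c_1,\dots,c_k]
\]
when $c$ is not final and $c_1,\dots,c_k$ are its successors. This is one or two
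steps of the multiset rewriting of that paper, the second step removing a $0$ or
splitting a $+$.

\subsection{Normalization}

Figure~\ref{fig:stacks} extends the typing system to stacks and states. The
judgment $s:f\vdash^n\nu$ is read ``$s$ returns $\nu$ when it receives the point $f$''.

\begin{figure}[ht]
\begin{gather*}
\frac{}{():\nu\vdash^0\nu}\qquad
\frac{\vdash^pN:m\qquad s:f\vdash^n\nu}{\Arg(N)\cdot s:(m,f)\vdash^{p+n}\nu}\qquad
\frac{s:(m,f)\vdash^n\nu\qquad\|m\|=r}{\Df(r)\cdot s:(m^-,f)\vdash^n\nu}\\[1ex]
\frac{\vdash^pK:\kappa\mapsto\epsilon\cdot f\qquad s:f\vdash^n\nu}
{(\epsilon,K)\cdot s:\kappa\vdash^{p+n}\nu}\qquad
\frac{\vdash^pM:\delta\cdot f\qquad s:f\vdash^n\nu}{\vdash^{p+n}(\delta,M,s):\nu}
\end{gather*}
\caption{Weighted typing rules for stacks and states}\label{fig:stacks}
\end{figure}

\begin{lemma}\label{lem:step}
Let $c$ be a non-final state. Let $\ell=1$ if it falls under a principal rule and
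$\ell=0$ otherwise. Then $\vdash^nc:\nu$ iff $c$ has a successor $c'$ such that
$\vdash^{n-\ell}c':\nu$.
\end{lemma}
\begin{proof}
We invert the typing rules on both sides of each transition, with the notations of
Figure~\ref{fig:machine}. We abbreviate $s:f\vdash^q\nu$ to $s:f$. In each case the weight
is the sum of the weights of the judgments listed, plus $1$ for each \rl{abs} or
\rl{fix} inverted. The points $m,f,\kappa$ are existentially quantified.

\Case (app). Both sides amount to $\vdash M:(m,\delta\cdot f)$, $\ \vdash N:m$ and $s:f$.

\Case ($\Y$). The same with $N=\Y M$, after inverting one \rl{fix} on the left.

\Case ($\beta$). After inverting one \rl{abs}, the left side amounts to
$x:m\vdash M:\delta\cdot f$, $\ \vdash N:m$ and $s:f$. By Lemma~\ref{lem:subst}, so does the
right side.

\Case (push-$\Df$). Both sides amount to $\vdash M:(m^-,\delta\cdot f)$, $\ \|m\|=r$ and
$s:(m,f)$.

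\Case (pop-$\Df$). We invert one \rl{abs} on each side. The left side amounts to
$x:m^-\vdash M:\delta\cdot f$, $\ \|m\|=r$ and $s:(m,f)$. The right side amounts to
$x:m\vdash\partial(x,M):r\delta\cdot f$ and $s:(m,f)$. These conditions are equivalent, with
equal weights, by Lemma~\ref{lem:diff}.

\Case (push-$K$). Both sides amount to $\vdash M:\delta\cdot\kappa$,
$\ \vdash K:\kappa\mapsto\epsilon\cdot f$ and $s:f$.

\Case (pop-$K$). We need that $\vdash^pK:\kappa\mapsto b$ iff $\vdash^pK_\kappa:b$. For
$\Suc$, $\Prd$ and $\If$ this is the definition. For $\Let$ it is Lemma~\ref{lem:subst},
since $\vdash^q\num\kappa:m$ iff $q=0$ and $m$ is of the form $k[\kappa]$.

\Case (op). By \rl{op}, we have $\vdash o(M):\delta'\epsilon\cdot f$ iff
$\vdash M:\delta\epsilon\cdot f$ for some $\delta$ such that $o(\delta)=\delta'$. These words
$\delta$ are those which give the successors of $(\delta'\epsilon,o(M),s)$.
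\end{proof}

It remains to deal with the transitions which keep the weight. For this we use a
size which does not look inside abstractions. Set $\sz M=0$ if $M$ is a variable, a
numeral or an abstraction. For any other term, $\sz M$ is $2$ plus the sizes of its
immediate subterms, including those which occur in a continuation. The size of a
frame is $1$ plus the sizes of the terms it holds. The size $\sz c$ of a state is the
sum of the sizes of its term and of its frames.

Every non-principal transition decreases $\sz c$. The rules (app), (push-$\Df$) and
(push-$K$) trade a construct for a frame, and (op) removes a construct. The rule
(pop-$\Df$) removes a frame and replaces an abstraction by an abstraction. The rule
(pop-$K$) removes a frame, and $\sz{K_\kappa}$ is at most the total size of the terms
in $K$ because variables and numerals have the same size.

\begin{theorem}\label{th:complete}
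We have $\vdash^nc:\nu$ iff there is a run from $c$ to $v_\nu$ with exactly $n$ principal
transitions.
\end{theorem}
\begin{proof}
If $c$ is final, both sides say that $c=v_\nu$ and $n=0$. If it is not, apply
Lemma~\ref{lem:step}. From right to left the induction is on the length of the run.
From left to right it is on $(n,\sz c)$, ordered lexicographically.
\end{proof}

\begin{remark}
The following gives the meaning of the weight. Let $M^\circ$ be the PCF term obtained
from $M$ by deleting all the $\D$'s, the operators and the superscripts $d$.
Figure~\ref{fig:diff} shows that $\partial(x,M)^\circ=M^\circ$. If we also delete the words
and the frames $\Df(r)$, the transitions (push-$\Df$), (pop-$\Df$) and (op) become
equalities, and the other five become those of the Krivine machine for PCF. So a
convergent program $M$ has the same value as $M^\circ$, and its weight is the number of
$\beta$-steps and fixpoint unfoldings in the evaluation of $M^\circ$.
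\end{remark}

\section{Determinism}\label{sec:determinism}

\subsection{The machine with writable words}

In the deterministic machine, a letter is either a bit or a \emph{cell} $\check h$,
where $h\in\Nat$. Cells may occur in the access word and in the frames $\Df(u)$ and
$(\eta,K)$. A state is a tuple $\gamma=(\zeta,k,M,\sigma)$ where $(\zeta,M,\sigma)$ is typed as
before and the counter $k$ exceeds the name $h$ of every cell of $\zeta$ and $\sigma$.

The first seven rules of Figure~\ref{fig:machine} are kept: they move letters without
reading them, and they leave $k$ unchanged. The rule (op) is replaced by
Figure~\ref{fig:det}. A state has at most one $\tow$-successor, and the condition on
the counter is preserved.

\begin{figure}[ht]
\begin{align*}
(\zeta\eta,k,\pi_i^d(M),\sigma)&\tow(\zeta i\eta,k,M,\sigma)\\
(\zeta u\alpha\eta,k,\flip_l^d(M),\sigma)&\tow(\zeta\alpha u\eta,k,M,\sigma)\\
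(\zeta0\eta,k,\theta^d(M),\sigma)&\tow(\zeta00\eta,k,M,\sigma)\\
(\zeta1\eta,k,\theta^d(M),\sigma)&\tow(\zeta\check k\check k\eta,k+1,M,\sigma)\\
(\zeta\check h\eta,k,\theta^d(M),\sigma)&\tow(\zeta\check h\check h\eta,k,M,\sigma)\\
(\zeta i\eta,k,\iota_i^d(M),\sigma)&\tow(\zeta\eta,k,M,\sigma)\\
(\zeta\check h\eta,k,\iota_0^d(M),\sigma)&\tow(\zeta\eta,k,M,\sigma)
  \quad\text{if $\check h$ occurs in $\zeta\eta$ or in $\sigma$}\\
(\zeta\check h\eta,k,\iota_1^d(M),\sigma)&\tow(\zeta\eta,k,M,\sigma)[0/\check h]
\end{align*}
\caption{Deterministic transitions for operators, where $\len\zeta=d$,
$\len\alpha=l+1$ and $u$ is any letter. When $\iota_i^d$ meets the bit $1-i$ the machine
fails.}\label{fig:det}
\end{figure}

An \emph{instance} of $\gamma$ is an ordinary state obtained by dropping the counter and
replacing the occurrences of cells by bits, so that each cell occurring in $\gamma$ has
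exactly one occurrence replaced by $1$. Let $\inst\gamma$ be the set of instances of
$\gamma$.

\begin{example}
For $M=\pi_1(\theta(\iota_1(\iota_0(\num\nu))))$ the successive access words of the
deterministic machine are $\emp$, $1$, $\check0\check0$, $0$, $\emp$. The third state has two
instances, with words $10$ and $01$. The first one leads to $v_\nu$ and the second one
has no successor.
\end{example}

\begin{lemma}\label{lem:instances}
If $\gamma\tow\gamma'$, then $\inst{\gamma'}$ is the disjoint union, over $c\in\inst\gamma$, of the
sets of successors of $c$. If $\gamma$ has no successor, then none of its instances has
one.
\end{lemma}
\begin{proof}
The instances of $\gamma$ differ only by their bits. So either they are all final, in
which case neither they nor $\gamma$ have a successor, or they all fall under the same
rule.

For disjointness, we recover $c$ from $\gamma$ and any successor $c'$ of $c$. The first
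seven rules erase no bit, and move the bits to positions which are determined by
$\gamma$. For (op), the stack of $c$ is that of $c'$, and its word is obtained by applying
the \emph{function} $o$ to a prefix of the word of $c'$.

We now compute the union. The first seven rules, and those for $\pi_i^d$ and
$\flip_l^d$, only move letters or insert a constant bit, so they commute with taking
instances. The same holds when $\theta^d$ meets $0$ and when $\iota_i^d$ meets $i$. When
$\iota_i^d$ meets $1-i$, neither machine has a transition. Four cases remain.

\Case $\theta^d$ meets $1$. The successors replace this bit by $10$ or by $01$. These are
the two ways of filling the two occurrences of the fresh cell $\check k$.

\Case $\theta^d$ meets $\check h$. The successors replace the bit written at this occurrence
by any two bits with the same sum. We obtain exactly the fillings of $\gamma'$ in which
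each cell still has total $1$.

\Case $\iota_0^d$ meets $\check h$. An instance has a successor iff it has $0$ at this
occurrence, hence $1$ at another occurrence of $\check h$. If there is no other
occurrence, neither machine has a transition. Otherwise, deleting this $0$ gives
exactly the instances of $\gamma'$.

\Case $\iota_1^d$ meets $\check h$. An instance has a successor iff it has $1$ at this
occurrence, hence $0$ at all the other occurrences of $\check h$. Deleting this $1$ gives
exactly the instances of $\gamma'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $M$ be a closed term of type $\iota$, let $c_0=(\emp,M,())$ and let $\nu\in\Nat$. The
following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\vdash M:\nu:\iota$, that is, $\vdash^nM:\nu$ for some $n$.
\item[\textup{(2)}] There is a run from $c_0$ to $v_\nu$.
\item[\textup{(3)}] $(\emp,0,M,())\tow^*(\emp,k,\num\nu,())$ for some $k\in\Nat$.
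\item[\textup{(4)}] $[c_0]\toms^*[v_\nu]$.
\end{enumerate}
When they hold, we have moreover the following.
\begin{enumerate}
\item[\textup{(a)}] Exactly one run from $c_0$ ends in a final state. It has the same
length as the reduction in~\textup{(3)}, and every other run from $c_0$ is shorter.
\item[\textup{(b)}] Every $\toms$-reduction from $[c_0]$ is finite, and the maximal ones end
in $[v_\nu]$. In each reduct of $[c_0]$ exactly one element, counted with multiplicity,
can reach a final state.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\vdash^nM:\nu$ iff $\vdash^nc_0:\nu$. So (1) and (2) are equivalent by
Theorem~\ref{th:complete}.

Let $\gamma_0\tow\gamma_1\tow\cdots$ be the maximal reduction from $\gamma_0=(\emp,0,M,())$. Set
$W_p=\inst{\gamma_p}$ if $\gamma_p$ exists and $W_p=\emptyset$ otherwise. Then $W_0=\{c_0\}$. By
Lemma~\ref{lem:instances} and induction on $p$, the map which sends a run to its last
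state is a bijection from the runs of length $p$ starting at $c_0$ onto $W_p$. Now $W_p$
contains $v_\nu$ iff $\gamma_p$ is of the form $(\emp,k,\num\nu,())$. This proves that (2) and
(3) are equivalent. Furthermore, whenever $W_p$ contains a final state, it contains
nothing else and all the later sets are empty. This proves (a).

Assume (2). By (a) there are finitely many runs from $c_0$, since a state has at most
two successors. The elements of a reduct $C$ of $[c_0]$ are reachable from $c_0$. Let
$R(C)$ be the total number of runs starting at these elements, counted with
multiplicity, and let $V(C)$ be the number of those which end in a final state. A
nonempty run from $c$ consists of a transition to a successor and a run from that
successor. Hence a $\toms$-step decreases $R$ by one and preserves $V$, which is
initially~$1$. So every reduction is finite. A maximal one ends in a multiset of final
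states with $V=1$, which can only be $[v_\nu]$. This proves (b) and (4). Finally, (4)
implies (2) because the elements of a reduct are reachable from~$c_0$.
\end{proof}

\begin{remark}
The equivalence of (1) and (3) is the last theorem of~\cite[\S7.3]{Ehr23b}. The
equivalence of (2) and (3), with equal lengths, is the theorem which precedes it.
The theorems which close \S6.3 and \S7.2 of that paper deduce from (1) that $[c_0]$
reduces to a multiset $C_0+[v_\nu]$ which is summable in every model, and such that
the elements of $C_0$ have an empty relational interpretation. By (4) we can take
$C_0=[\,]$. Both requirements are then trivially met, a one-element family being
always summable.
\end{remark}

\section*{Conclusion}

The completeness and determinism of the machines of $\Lcd$ follow from two syntactic
facts: the differential preserves the weight of typing derivations, and operators act
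on words as partial functions. The soundness theorem of~\cite{Ehr23b} for arbitrary
categorical models, and the simulation of the machine by term rewriting, are separate
results which we have neither used nor reproved.

\subsection*{Future work}

Ehrhard and Walch~\cite{EW26} have recently replaced the bits of coherent
differentiation by the elements of a partial monoid of degrees, which covers Taylor
expansion and finite differences. The proof of Lemma~\ref{lem:diff} does little more
than add bits, so it is natural to ask whether the present method gives adequacy for
the programming languages which their models suggest.

\end{document}
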